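\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\card}[1]{\lvert #1\rvert}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Extremal Regularity of Generalized Binomial Edge Ideals]{Extremal Castelnuovo--Mumford Regularity of Generalized Binomial Edge Ideals}
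\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J_{m,G}$ be the generalized binomial edge ideal, on $m\geq 2$ rows, of a connected graph $G$ with $n$ vertices. The regularity of $S/J_{m,G}$ is known to be at most $n-1$ and at most $(m-1)\eta(G)$, where $\eta(G)$ is the largest number of edges of $G$ no two of which lie in a common clique. Jayanthan and Kumar asked which graphs attain these two bounds. We answer both questions, for every $m$ and over every field. The first bound is attained if and only if $G$ has at most $m$ non-cut vertices; the case $m=2$ is a conjecture of Matsuda and Murai, proved by Kiani and Saeedi Madani. For $m\geq3$, the second bound is attained if and only if $G$ has an induced subgraph consisting of $\eta(G)$ disjoint copies of $K_m$. For $m=2$, it is attained if and only if $G$ has an induced subgraph which is the line graph of an acyclic network with $\eta(G)$ nodes. As a consequence, we determine all graphs whose binomial edge ideal attains the Saeedi Madani--Kiani bound by the number of maximal cliques.
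\end{abstract}

\maketitle

\section{Introduction}

The Castelnuovo--Mumford regularity of a graded module controls the degrees of all of its syzygies. For an ideal built from a graph, one would like to bound the regularity by invariants of the graph, and then to recognize the graphs for which the bound is exact. We consider this problem for the binomial edge ideal $J_G$ of Herzog et al.\ \cite{HHHKR} and Ohtani \cite{Oh}, and for Rauh's generalized binomial edge ideals $J_{m,G}$ \cite{Ra}, where $m\geq2$ and $J_{2,G}=J_G$; the definitions are recalled in Section \ref{sec_background}. Throughout, we write
\[
\rho_m(G):=\reg(S/J_{m,G}).
\]

Two upper bounds are basic to the subject. First, if $G$ is connected and has $n$ vertices, then $\rho_m(G)\leq n-1$. This is due to Matsuda and Murai \cite{MM} for $m=2$ and to Kumar \cite{Ku} in general. Second, $\rho_m(G)\leq(m-1)\eta(G)$, where $\eta(G)$ is the largest size of a clique-disjoint set of edges. This is due to Rouzbahani Malayeri, Saeedi Madani and Kiani \cite{RSK} for $m=2$, and it is proved for all $m$ by Jayanthan and Kumar \cite{JK}. It implies the bound $\rho_2(G)\leq c(G)$ by the number of maximal cliques, which had been proposed by Saeedi Madani and Kiani \cite{SK}. In \cite[Section 3]{JK}, Jayanthan and Kumar pose the following two questions.

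\begin{ques}\label{ques_n}
Fix $2\leq m\leq n-1$. Which connected graphs on $n$ vertices satisfy $\rho_m(G)=n-1$?
\end{ques}

\begin{ques}\label{ques_eta}
Which graphs satisfy $\rho_m(G)=(m-1)\eta(G)$?
\end{ques}

For $m=2$, the answer to Question \ref{ques_n} is that $G$ must be a path. This was conjectured in \cite{MM} and proved by Kiani and Saeedi Madani \cite{KS}. At the other end, every connected graph attains the bound when $m\geq n$ \cite{Ku}. Between these extremes, the regularity has been computed for special families, and Kiani, Saeedi Madani and Zhu \cite{KSZ} have recently studied joins and graphs of small regularity.

For Question \ref{ques_eta}, equality is known for certain block graphs; see \cite[Proposition 1.3]{HR} and \cite[Theorem 3.12]{Ku}. When $m=2$, the regularity of all block graphs was described by LaClair \cite{La}. Graphs for which an upper bound agrees with the lower bound given by induced paths are studied in \cite{RSKchordal} and by Erey, Ergen and Hibi \cite{EEH}. Example \ref{ex_prism} shows that neither induced paths nor induced block graphs account for all cases of equality.

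Our main result answers both questions.

\begin{theoremx}\label{thm_main}
Let $G$ be a graph with at least one edge, and let $m\geq2$. Over any field:
\begin{enumerate}
\item If $G$ is connected and has $n$ vertices, then $\rho_m(G)=n-1$ if and only if $G$ has at most $m$ non-cut vertices (Theorem \ref{thm_n}).
\item $\rho_2(G)=\eta(G)$ if and only if $G$ has an induced subgraph which is a network of order $\eta(G)$ (Theorem \ref{thm_eta_2}).
\item If $m\geq3$, then $\rho_m(G)=(m-1)\eta(G)$ if and only if $G$ has an induced subgraph which is a disjoint union of $\eta(G)$ copies of $K_m$ (Theorem \ref{thm_eta_m}).
\end{enumerate}
\end{theoremx}

Networks are defined in Section \ref{sec_networks}. They are the line graphs of acyclic directed graphs in which dangling arcs are allowed and every node has an incoming and an outgoing arc. Part (2) also yields a description of all graphs with $\rho_2(G)=c(G)$ (Corollary \ref{cor_cliques}).

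In Section \ref{sec_complexes}, we express $\rho_m(G)$ through the homology of simplicial complexes on the vertices of $G$. We use the multigraded generic initial ideal of Conca, De Negri and Gorla \cite{CDG1,CDG2} and the theorem of Conca and Varbaro \cite{CV}. Part (1) is deduced in Section \ref{sec_n}. The lower bounds in (1) and (3) come from restricting a squarefree initial ideal to a set of variables on which it is a complete intersection, a technique applied to the lexicographic initial ideal of $J_G$ in \cite{La}.

Part (2) requires the most work. In Section \ref{sec_networks}, we show that networks produce homology, and we reduce the converse to a problem about paths between two sets of vertices. In Section \ref{sec_separators}, we solve that problem by means of chains of minimal separators. Section \ref{sec_eta} completes the proof of (2) and proves (3), for which the induction of \cite{JK} suffices.

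\section{Background}\label{sec_background}

\subsection{Graphs}

All graphs are finite and simple. For $W\subseteq V(G)$, we write $G[W]$ for the induced subgraph on $W$, and $G\setminus W$ for $G[V(G)\setminus W]$. We identify a connected component with its vertex set. The set of neighbors of $v$ is $N(v)$, and $N[W]$ is the union of $W$ and the neighbors of its vertices. A \textbf{clique} is a set of pairwise adjacent vertices, and $c(G)$ is the number of maximal cliques. A vertex $v$ of a connected graph $G$ is a \textbf{non-cut vertex} if $G\setminus v$ is connected or empty.

\begin{lem}\label{lem_noncut}
Let $G$ be connected, and let $U\subsetneq V(G)$ be nonempty with $G[U]$ connected. Then some non-cut vertex of $G$ lies outside $U$. In particular, if $G$ has at least two vertices, then it has at least two non-cut vertices.
\end{lem}

\begin{proof}
Extend a spanning tree of $G[U]$ to a spanning tree of $G$. A vertex at maximal distance from $U$ in this tree is a leaf, hence a non-cut vertex. For the last claim, apply this twice, with $U$ a single vertex.
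\end{proof}

\begin{defn}[\cite{RSK}]
A set of edges of $G$ is \textbf{clique-disjoint} if no two of them are contained in a common clique. The largest size of such a set is $\eta(G)$.
\end{defn}

Whether two edges lie in a common clique depends only on the subgraph induced on their ends. Hence $\eta(H)\leq\eta(G)$ for every induced subgraph $H$.

A vertex $v$ is \textbf{internal} if it has two non-adjacent neighbors. A graph with no internal vertex is a disjoint union of complete graphs. The graph $G_v$ is obtained from $G$ by joining every two neighbors of $v$. The next observation is from \cite{RSK}.

\begin{lem}\label{lem_completion}
If $v$ is an internal vertex of $G$, then $\eta(G_v)\leq\eta(G)-1$.
\end{lem}

\begin{proof}
A clique-disjoint set of edges of $G_v$ has at most one member inside $N[v]$. Discard that member, and add $\{v,a\}$ and $\{v,b\}$, where $a$ and $b$ are non-adjacent neighbors of $v$ in $G$. The result is a clique-disjoint set of edges of $G$.
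\end{proof}

\subsection{Generalized Binomial Edge Ideals}

Let $\K$ be a field, let $m\geq2$, and let $S:=\K[x_{i,v}\mid 1\leq i\leq m,\ v\in V(G)]$ be standard graded.

\begin{defn}[\cite{Ra}]
The \textbf{generalized binomial edge ideal} of $G$ is
\[
J_{m,G}:=(x_{i,v}x_{j,w}-x_{j,v}x_{i,w}\mid 1\leq i<j\leq m,\ \{v,w\}\in E(G)).
\]
\end{defn}

This ideal is also denoted by $J_{K_m,G}$. It is homogeneous for the $\N^{V(G)}$-grading in which $x_{i,v}$ has degree $e_v$. The \textbf{regularity} of a finitely generated graded $S$-module $M$ is $\reg(M):=\max\{j-i\mid \Tor_i^S(M,\K)_j\neq0\}$. The number $\rho_m(G)=\reg(S/J_{m,G})$ is additive over the connected components of $G$.

\begin{thm}\label{thm_known}
Let $G$ be a graph and $m\geq2$.
\begin{enumerate}
\item \cite[Corollary 2.7]{RSK}, \cite[Section 3]{JK} We have $\rho_m(G)\leq(m-1)\eta(G)$.
\item \cite[Proposition 3.3]{Ku} We have $\rho_m(K_n)=\min\{m,n\}-1$.
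\item \cite[Theorem 3.2]{Ku}, \cite[Section 3]{JK} If $v$ is an internal vertex, then
\[
\rho_m(G)\leq\max\{\rho_m(G\setminus v),\ \rho_m(G_v),\ \rho_m(G_v\setminus v)+1\}.
\]
\end{enumerate}
\end{thm}

\subsection{Regularity and Simplicial Complexes}

\begin{thm}[{\cite[Corollary 2.7]{CV}}]\label{thm_CV}
If a homogeneous ideal $J\subseteq S$ has a squarefree initial ideal $\init(J)$ for some term order, then $\reg(S/J)=\reg(S/\init(J))$.
\end{thm}

All homology is reduced and has coefficients in $\K$. For a simplicial complex $\Sigma$, we write $\Sigma[Y]$ for the subcomplex induced on a set $Y$ of vertices. By Hochster's formula \cite[Corollary 5.12]{MS}, the Stanley--Reisner ring of $\Sigma$ satisfies
\begin{equation}\label{eqn_hochster}
\reg(\K[\Sigma])=\max\{r\mid \Ht_{r-1}(\Sigma[Y])\neq0\text{ for some }Y\}.
\end{equation}
The link and the deletion of a vertex $v$ fit into an exact sequence
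\begin{equation}\label{eqn_les}
\Ht_{r-1}(\lk_\Sigma v)\longrightarrow\Ht_{r-1}(\Sigma\setminus v)\longrightarrow\Ht_{r-1}(\Sigma)\xrightarrow{\ \partial_v\ }\Ht_{r-2}(\lk_\Sigma v),
\end{equation}
which is natural with respect to inclusions of complexes.

\section{The Complexes $\Delta_m(G,\tau)$}\label{sec_complexes}

\subsection{Definition and Motivation}

The ring $S$ has $m$ variables for each vertex of $G$. Our aim in this section is to compute $\rho_m(G)$ from complexes which use only one of them at a time.

\begin{defn}
A \textbf{weight} on $G$ is a function $\tau:V(G)\to\{0,\ldots,m-1\}$. We put $\tau(U):=\sum_{v\in U}\tau(v)$ and
\[
\Delta_m(G,\tau):=\{U\subseteq V(G)\mid \tau(C)\leq m-1\text{ for every component }C\text{ of }G[U]\}.
\]
\end{defn}

\begin{ex}\label{ex_cliques}
Let $G$ be a disjoint union of $r$ copies of $K_m$, and let $\tau$ be identically $1$. The minimal non-faces of $\Delta_m(G,\tau)$ are the $r$ components of $G$. Thus the Stanley--Reisner ideal is a complete intersection, and the complex is a sphere of dimension $(m-1)r-1$.
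\end{ex}

\subsection{A Squarefree Initial Ideal}

Extending the field changes neither regularity nor the dimensions of homology groups, so in this section we assume that $\K$ is infinite. For each vertex $v$, choose a basis $\ell_{v,0},\ldots,\ell_{v,m-1}$ of $\K^m$, subject to the following condition:
\begin{equation}\label{eqn_generic}
\text{if }h_v\geq0\text{ and }\textstyle\sum_v h_v=m,\text{ then the vectors }\ell_{v,j}\text{ with }j<h_v\text{ form a basis of }\K^m.
\end{equation}
A general choice has this property. The linear forms $z_{v,j}:=\sum_i(\ell_{v,j})_i\,x_{i,v}$ are new variables for $S$. Fix a term order in these variables such that $z_{v,0}<\cdots<z_{v,m-1}$ for all $v$.

The following description of the multigraded generic initial ideal goes back to Cartwright and Sturmfels \cite{CS} for complete graphs, and to Conca, De Negri and Gorla \cite{CDG1,CDG2} for arbitrary graphs. We give a proof in our notation.

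\begin{lem}\label{lem_gin}
The ideal $\init(J_{m,G})$ is generated by the monomials $\prod_{v\in U}z_{v,k_v}$ such that $G[U]$ is connected and $\sum_{v\in U}k_v\geq m$.
\end{lem}

\begin{proof}
Let $M$ be the ideal generated by these monomials, and fix one of them. Choose integers $0\leq h_v\leq k_v$, for $v\in U$, with sum $m$. Form a square matrix of size $m+\card{U}$ whose rows are indexed by the pairs $(v,j)$ with $v\in U$ and $j\in\{0,\ldots,h_v-1\}\cup\{k_v\}$. The first $m$ entries of row $(v,j)$ are those of $\ell_{v,j}$. The remaining columns are indexed by $U$, and row $(v,j)$ has $z_{v,j}$ in column $v$ and zero in the others. Let $f$ be the determinant. Every monomial of $f$ has the form $\prod_{v\in U}z_{v,j_v}$ with $j_v\leq k_v$, and the coefficient of $\prod_{v\in U}z_{v,k_v}$ is nonzero by \eqref{eqn_generic}. Hence this is the initial monomial of $f$.

Substitute $x_{i,v}\mapsto\xi_i$ for all $v$, where the $\xi_i$ are indeterminates. The matrix then annihilates $(\xi_1,\ldots,\xi_m,-1,\ldots,-1)^T$, so $f$ maps to zero. Therefore $f$ is a linear combination of differences of two monomials of the form $\prod_{v\in U}x_{i_v,v}$ having the same multiset of indices $i_v$. Modulo $J_{m,G}$, we may exchange the indices at the two ends of an edge. Since $G[U]$ is connected, these transpositions generate the symmetric group on $U$. Thus $f\in J_{m,G}$, and $M\subseteq\init(J_{m,G})$.

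It remains to compare Hilbert functions. Let $a\in\N^{V(G)}$ have support $W$, and put $a(C):=\sum_{v\in C}a_v$. For a monomial of degree $a$ in the new variables and $v\in W$, let $k_v$ be the largest $j$ such that $z_{v,j}$ divides it. The monomial lies outside $M$ if and only if $\sum_{v\in C}k_v\leq m-1$ for every component $C$ of $G[W]$. The number of monomials of degree $a_v$ in $z_{v,0},\ldots,z_{v,m-1}$ with largest index $k$ is the coefficient of $t^k$ in $(1-t)^{-a_v}$. It follows that
\[
\dim_\K(S/M)_a=\prod_C\binom{a(C)+m-1}{m-1}.
\]
Now substitute $x_{i,v}\mapsto\xi_{i,C}$ if $v$ lies in the component $C$ of $G[W]$, and $x_{i,v}\mapsto0$ if $v\notin W$. This kills $J_{m,G}$ and maps $S_a$ onto a space whose dimension is the same product. Hence $\dim_\K(S/J_{m,G})_a\geq\dim_\K(S/M)_a$, which forces $M=\init(J_{m,G})$.
\end{proof}

\subsection{The Complexes $\Delta_m(G,\tau)$ and Regularity}

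\begin{prop}\label{prop_formula}
The number $\rho_m(G)$ is the largest $r$ such that $\Ht_{r-1}(\Delta_m(H,\tau))\neq0$ for some induced subgraph $H$ of $G$ and some weight $\tau$ on $H$.
\end{prop}

\begin{proof}
By Lemma \ref{lem_gin}, the ideal $\init(J_{m,G})$ is squarefree. Let $\Sigma$ be its Stanley--Reisner complex. By Theorem \ref{thm_CV}, $\rho_m(G)$ is given by the right side of \eqref{eqn_hochster}.

Whether a set of variables is a face of $\Sigma$ depends only on the vertices that occur and on the largest index occurring at each of them. Suppose that $Y$ contains $z_{v,j}$ and $z_{v,k}$ with $j<k$. Then the link of $z_{v,k}$ in $\Sigma[Y]$ is a cone with apex $z_{v,j}$. By \eqref{eqn_les}, deleting $z_{v,k}$ does not change the homology. It is therefore enough to consider the sets $Y=\{z_{v,\tau(v)}\mid v\in W\}$ with $W\subseteq V(G)$ and $\tau$ a weight on $G[W]$. For such a set, $\Sigma[Y]$ is isomorphic to $\Delta_m(G[W],\tau)$.
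\end{proof}

In particular, $\rho_m(H)\leq\rho_m(G)$ for every induced subgraph $H$, as is well known.

\section{Equality of $\rho_m(G)$ and $n-1$}\label{sec_n}

In this section, we answer Question \ref{ques_n}.

\begin{thm}\label{thm_n}
Let $G$ be a connected graph on $n$ vertices, and let $m\geq2$. Then $\rho_m(G)=n-1$ if and only if $G$ has at most $m$ non-cut vertices.
\end{thm}

\begin{proof}
We may assume that $n\geq2$. Write $V:=V(G)$, and let $T$ be the set of non-cut vertices. A complex on at most $n$ vertices has no homology in degrees above $n-2$, and it has homology in degree $n-2$ exactly when it is the boundary of a simplex on $n$ vertices. By Proposition \ref{prop_formula}, we have $\rho_m(G)=n-1$ if and only if there is a weight $\tau$ for which $V$ is the only non-face of $\Delta_m(G,\tau)$.

$(\implies)$ Let $\tau$ be such a weight. Then $\tau(V)\geq m$, whereas $\tau(V\setminus v)\leq m-1$ for each $v\in T$, because $G\setminus v$ is connected. Hence $\tau$ is positive on $T$. Fixing any $v\in T$, we get $\card{T}-1\leq\tau(V\setminus v)\leq m-1$.

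$(\impliedby)$ By Lemma \ref{lem_noncut}, we have $2\leq\card{T}\leq m$. Choose positive integers $\tau(v)$, for $v\in T$, with sum $m$, and let $\tau$ vanish elsewhere. Since $\card{T}\geq2$, all values are at most $m-1$. The set $V$ is a non-face. If $U\subsetneq V$, then every component of $G[U]$ misses a vertex of $T$ by Lemma \ref{lem_noncut}, so $U$ is a face.
\end{proof}

Question \ref{ques_n} is stated in \cite{JK} without assuming connectedness. Additivity gives the answer in that form.

\begin{cor}
Let $G$ have $n$ vertices and $k$ components. Then $\rho_m(G)=n-k$ if and only if each component has at most $m$ non-cut vertices.
\end{cor}

We also recover the theorem of Kiani and Saeedi Madani.

\begin{cor}[\cite{KS}]
A connected graph $G$ on $n\geq2$ vertices satisfies $\rho_2(G)=n-1$ if and only if it is a path.
\end{cor}

\begin{proof}
A path has two non-cut vertices. Conversely, if $G$ has only two, then a shortest path between them is induced, and it contains every vertex by Lemma \ref{lem_noncut}.
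\end{proof}

\begin{ex}
A tree satisfies $\rho_m(G)=n-1$ exactly when it has at most $m$ leaves. A $2$-connected graph does so only for $m\geq n$. For the triangle with a pendant edge at each vertex, $\rho_m(G)=5$ if and only if $m\geq3$.
\end{ex}

\section{Networks and Colorings}\label{sec_networks}

This section and the next concern the case $m=2$ of Question \ref{ques_eta}.

\subsection{Networks}

\begin{defn}\label{defn_network}
A graph $H$ is a \textbf{network of order $r$} if it has cliques $C_1,\ldots,C_r$ such that:
\begin{enumerate}
\item[(N1)] every edge of $H$ is contained in some $C_i$,
\item[(N2)] every vertex of $H$ lies in $C_i$ for one or two values of $i$,
\item[(N3)] each $C_i$ contains distinct vertices $v_i$ and $w_i$ such that $v_i\notin C_j$ for all $j>i$, and $w_i\notin C_j$ for all $j<i$.
\end{enumerate}
\end{defn}

\begin{rem}
Regard $1,\ldots,r$ as nodes, a vertex of $C_i\cap C_j$ with $i<j$ as an arc from $i$ to $j$, and a vertex lying only in $C_i$ as a dangling arc at $i$. Then $H$ is the line graph of this configuration, and (N3) provides an arc $v_i$ into the node $i$ and an arc $w_i$ out of it. A path of length $r$ and a disjoint union of $r$ edges are networks of order $r$.
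\end{rem}

The next proof uses the correspondence between acyclic orientations and regions of graphic arrangements; see Greene and Zaslavsky \cite{GZ}.

\begin{prop}\label{prop_network_lower}
If $G$ has an induced subgraph which is a network of order $r\geq1$, then $\rho_2(G)\geq r$.
\end{prop}

\begin{proof}
Let $H$ be the network. After deleting vertices, we may assume that every vertex of $H$ is some $v_i$ or $w_i$. We assign a weight and an affine hyperplane of $\R^r$ to each vertex $u$.
\begin{enumerate}
\item If $u$ lies in $C_i$ and $C_j$ with $i\neq j$, then $\tau(u):=0$, and the hyperplane is $t_i=t_j$.
\item If $u$ lies only in $C_i$, then $\tau(u):=1$. The hyperplane is $t_i=-i$ if $u=v_i$, and it is $t_i=r+i$ if $u=w_i$.
\end{enumerate}
Let $U\subseteq V(H)$. The equations from distinct components of $H[U]$ involve disjoint sets of coordinates. By (N1), the equations from one component force all the coordinates involved to be equal. Since the constants in (2) are distinct, the hyperplanes indexed by $U$ have a common point if and only if $U\in\Delta_2(H,\tau)$. By the nerve theorem \cite[Theorem 10.6]{Bj}, the complex $\Delta_2(H,\tau)$ is homotopy equivalent to the union $Y$ of the hyperplanes.

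The point $p=(1,\ldots,r)$ is not in $Y$. On the region containing $p$, the hyperplane of $v_i$ bounds $t_i$ from below by a constant or by an earlier coordinate. The hyperplane of $w_i$ bounds $t_i$ from above by a constant or by a later coordinate. Hence this region is bounded. Its boundary is an $(r-1)$-sphere in $Y$, and radial projection from $p$ retracts $Y$ onto it. Thus $\Ht_{r-1}(Y)\neq0$, and Proposition \ref{prop_formula} applies.
\end{proof}

\begin{ex}\label{ex_prism}
The graph $G$ in Figure \ref{fig_prism} is a network of order $4$, with
\[
C_1=\{1,2,3\},\qquad C_2=\{2,4\},\qquad C_3=\{3,5\},\qquad C_4=\{4,5,6\},
\]
and with the pairs $(v_i,w_i)$ equal to $(1,2)$, $(2,4)$, $(3,5)$, $(4,6)$. Hence $\rho_2(G)=\eta(G)=c(G)=4$. The longest induced path of $G$ has length $3$, and no induced subgraph is a block graph with four nontrivial blocks.
\end{ex}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.3]
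\coordinate (a) at (0,0);
\coordinate (b) at (1,0.6);
\coordinate (c) at (1,-0.6);
\coordinate (d) at (2.4,0.6);
\coordinate (e) at (2.4,-0.6);
\coordinate (f) at (3.4,0);
\draw (b)--(a)--(c)--(b)--(d)--(f)--(e)--(d);
\draw (c)--(e);
\filldraw (a) circle (1.6pt) node[left] {$1$};
\filldraw (b) circle (1.6pt) node[above] {$2$};
\filldraw (c) circle (1.6pt) node[below] {$3$};
\filldraw (d) circle (1.6pt) node[above] {$4$};
\filldraw (e) circle (1.6pt) node[below] {$5$};
\filldraw (f) circle (1.6pt) node[right] {$6$};
\end{tikzpicture}
\caption{A network of order $4$}
\label{fig_prism}
\end{figure}

\subsection{Reduction to Two Colors}

A face of $\Delta_2(G,\tau)$ must keep all vertices of weight $1$ apart from each other. We show that, for homology in degree $\eta(G)-1$, it is enough to keep two sets of vertices apart.

\begin{defn}
A \textbf{coloring} of $G$ is a function $\chi:V(G)\to\N$. A vertex $v$ is \textbf{colored} if $\chi(v)>0$, and $\chi(v)$ is then its color. We define
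\[
\Gamma(G,\chi):=\{U\subseteq V(G)\mid\text{no component of }G[U]\text{ contains two different colors}\}.
\]
An edge is \textbf{active} unless both of its ends are colored and have the same color. The largest size of a clique-disjoint set of active edges is $\eta(G,\chi)$.
\end{defn}

Thus $\Delta_2(G,\tau)=\Gamma(G,\chi)$ when $\chi$ gives distinct colors to the vertices of weight $1$ and leaves the others uncolored.

Let $v$ be a colored vertex. Let $G^v$ be the induced subgraph obtained by deleting $v$ and all colored neighbors of $v$ whose color is not $\chi(v)$. Let $\chi^v$ be the coloring of $G^v$ which equals $\chi(v)$ on the remaining neighbors of $v$, and equals $\chi$ elsewhere.

\begin{lem}\label{lem_link}
Let $v$ be a colored vertex.
\begin{enumerate}
\item The link of $v$ in $\Gamma(G,\chi)$ is $\Gamma(G^v,\chi^v)$.
\item If $v$ lies on no active edge, then $\Gamma(G,\chi)$ is a cone.
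\item If $v$ lies on an active edge, then $\eta(G^v,\chi^v)\leq\eta(G,\chi)-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ be a face not containing $v$. Then $U\cup\{v\}$ is a face if and only if the components of $G[U]$ that meet $N(v)$ contain no color other than $\chi(v)$. This gives (1) and (2).

An active edge of $(G^v,\chi^v)$ is active for $\chi$ and is not contained in $N(v)$. Hence it lies in no clique containing $v$. So an active edge at $v$ can be added to any clique-disjoint set of such edges, which proves (3).
\end{proof}

If no vertex is colored, then $\Gamma(G,\chi)$ is a simplex. Consequently, if $G$ is nonempty and $\Gamma(G,\chi)$ has nonzero homology, then colored vertices exist and each of them lies on an active edge. We use this in both of the following proofs.

\begin{lem}\label{lem_color_bound}
If $\Ht_{r-1}(\Gamma(G,\chi))\neq0$, then $r\leq\eta(G,\chi)$.
\end{lem}

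\begin{proof}
We induct on $\card{V(G)}$. If $G$ is empty, then $r=0$. Otherwise, choose a colored vertex $v$. By \eqref{eqn_les}, either $\Ht_{r-1}(\Gamma(G\setminus v,\chi))\neq0$ or $\Ht_{r-2}(\Gamma(G^v,\chi^v))\neq0$. In the first case, $r\leq\eta(G\setminus v,\chi)\leq\eta(G,\chi)$. In the second case, $r-1\leq\eta(G^v,\chi^v)\leq\eta(G,\chi)-1$.
\end{proof}

A \textbf{merging} is a function $f:\N\to\{0,1,2\}$ with $f^{-1}(0)=\{0\}$. We write $f\chi$ for the coloring $f\circ\chi$. Then $\Gamma(G,\chi)\subseteq\Gamma(G,f\chi)$, and every edge which is active for $f\chi$ is active for $\chi$.

\begin{prop}\label{prop_two_colors}
Suppose that at most one color of $\chi$ is used more than once, and that $\eta(G,\chi)\leq r$. For every nonzero $z\in\Ht_{r-1}(\Gamma(G,\chi))$, there is a merging $f$ such that the image of $z$ in $\Ht_{r-1}(\Gamma(G,f\chi))$ is nonzero.
\end{prop}

\begin{proof}
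We induct on $\card{V(G)}$, the empty graph being trivial. Choose a colored vertex $v$, taking it to have the repeated color if there is one. It lies on an edge $e$ which is active for $\chi$. In $(G\setminus v,\chi)$ and in $(G^v,\chi^v)$, no color other than $\chi(v)$ is repeated.

\underline{Case 1.} Suppose that $\partial_vz\neq0$. By Lemma \ref{lem_link}, we have $\eta(G^v,\chi^v)\leq r-1$. By induction, there is a merging $f$ such that $\partial_vz$ has nonzero image in $\Ht_{r-2}(\Gamma(G^v,f\chi^v))$. The colors of the neighbors of $v$ which were deleted in forming $G^v$ are used only once by $\chi$, so they do not occur in $\chi^v$. We may therefore redefine $f$ on these colors so that it differs from $f(\chi(v))$ there. With this choice, the link of $v$ in $\Gamma(G,f\chi)$ is exactly $\Gamma(G^v,f\chi^v)$. By naturality of $\partial_v$, the image of $z$ is nonzero.

\underline{Case 2.} Suppose that $\partial_vz=0$. Then $z$ is the image of a nonzero class $z'\in\Ht_{r-1}(\Gamma(G\setminus v,\chi))$. By induction, there is a merging $f$ such that $z'$ has nonzero image in $\Ht_{r-1}(\Gamma(G\setminus v,f\chi))$. By Lemma \ref{lem_color_bound}, the graph $G\setminus v$ has a clique-disjoint set $E$ of $r$ edges which are active for $f\chi$.

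We claim that $v$ lies on an edge which is active for $f\chi$. Otherwise, $f\chi$ is constant and positive on $N[v]$, so no edge of $E$ is contained in $N(v)$. Then $E\cup\{e\}$ is a clique-disjoint set of $r+1$ edges which are active for $\chi$, contrary to hypothesis.

By the claim and Lemmas \ref{lem_link} and \ref{lem_color_bound}, the link of $v$ in $\Gamma(G,f\chi)$ has no homology in degree $r-1$. Hence the map $\Ht_{r-1}(\Gamma(G\setminus v,f\chi))\to\Ht_{r-1}(\Gamma(G,f\chi))$ is injective by \eqref{eqn_les}, and the image of $z$ is nonzero.
\end{proof}

\section{Chains of Minimal Separators}\label{sec_separators}

Throughout this section, $G$ is a graph with vertex set $V$, and $A$ and $B$ are disjoint subsets of $V$. Let $\Gamma$ be the complex of all $U\subseteq V$ such that no component of $G[U]$ meets both $A$ and $B$. We prove the following theorem.

\begin{thm}\label{thm_find_network}
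Let $r\geq1$. If $\eta(G)\leq r$ and $\Ht_{r-1}(\Gamma)\neq0$, then $G$ has an induced subgraph which is a network of order $r$.
\end{thm}

The plan is as follows. The homology class gives a family of chains, each consisting of $r+1$ minimal separators. The hypothesis on $\eta(G)$ forces the symmetric difference of two consecutive separators to be a clique. These $r$ cliques satisfy (N2) and (N3) on their union, but they may fail to cover its edges. By passing between the chains of the family, we find vertices $v_i$ and $w_i$ among which there are no uncovered edges.

\subsection{Minimal Separators}

A set $X\subseteq V$ is a \textbf{separator} if $V\setminus X\in\Gamma$; it is allowed to meet $A$ and $B$. We let $P(X)$ and $Q(X)$ be the unions of the components of $G\setminus X$ which meet $A$ and $B$, respectively. The sets $P(X)$, $X$, $Q(X)$ are pairwise disjoint, no edge joins $P(X)$ to $Q(X)$, and
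\begin{equation}\label{eqn_sep}
A\cup N[P(X)]\subseteq P(X)\cup X,\qquad B\cup N[Q(X)]\subseteq Q(X)\cup X.
\end{equation}
If a separator $X'$ is disjoint from $P(X)$, then $P(X)\subseteq P(X')$. The same holds for $Q$.

A separator is \textbf{minimal} if it is minimal under inclusion. If $X$ is minimal and $x\in X$, then the component of $x$ in $G\setminus(X\setminus x)$ meets both $A$ and $B$. Hence both inclusions in \eqref{eqn_sep} are equalities, and $X$ is determined by $P(X)$. The order in the next lemma is classical; see Escalante \cite{Es}.

\begin{lem}\label{lem_order}
For minimal separators $X$ and $X'$, write $X\leq X'$ if $P(X)\subseteq P(X')$.
\begin{enumerate}
\item We have $X\leq X'$ if and only if $Q(X')\subseteq Q(X)$. In this case, $X\subseteq P(X')\cup X'$ and $X'\subseteq Q(X)\cup X$.
\item The minimal separators contained in a given separator $Z$ have a least element.
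\end{enumerate}
\end{lem}

\begin{proof}
(1) If $P(X)\subseteq P(X')$, then $X\subseteq A\cup N[P(X)]\subseteq P(X')\cup X'$. So $X$ is disjoint from $Q(X')$, which gives $Q(X')\subseteq Q(X)$. The remaining assertions follow by exchanging $A$ and $B$.

(2) Put $Y:=(A\cup N[P(Z)])\setminus P(Z)$, a subset of $Z$. A path which starts in $A$ and avoids $Y$ stays in $P(Z)$, so $Y$ is a separator. Choose a minimal separator $X\subseteq Y$. If $X'\subseteq Z$ is any minimal separator, then $P(Z)\subseteq P(X')$, and so $X\subseteq A\cup N[P(X')]$. Thus $X$ is disjoint from $Q(X')$. Hence $Q(X')\subseteq Q(X)$, that is, $X\leq X'$.
\end{proof}

By (1), exchanging $A$ and $B$ reverses the order. We refer to this as symmetry.

\subsection{Covering Chains}

\begin{defn}
A \textbf{covering chain of length $s$} is a chain $X_0<\cdots<X_s$ of minimal separators whose union is $V$. We write $P_i:=P(X_i)$ and $Q_i:=Q(X_i)$, and for $1\leq i\leq s$ we put
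\[
I_i:=X_{i-1}\setminus X_i,\qquad O_i:=X_i\setminus X_{i-1},\qquad C_i:=I_i\cup O_i.
\]
\end{defn}

The sets $I_i$ and $O_i$ are nonempty, since no minimal separator contains another. By Lemma \ref{lem_order},
\begin{equation}\label{eqn_chain}
X_j\subseteq P_i\cup X_i\quad\text{for }j\leq i,\qquad X_j\subseteq Q_i\cup X_i\quad\text{for }j\geq i.
\end{equation}
In particular, $I_i\subseteq P_i$ and $O_i\subseteq Q_{i-1}$.

\begin{lem}\label{lem_chain}
A covering chain of length $s$ has the following properties.
\begin{enumerate}
\item For each vertex $x$, the indices $j$ with $x\in X_j$ form an interval.
\item If $i<j$, then $I_i$ and $O_j$ are disjoint, and no edge joins them.
\item If $x\notin X_{i-1}\cup X_i$, then $C_i\cup\{x\}$ is not a clique.
\item Each vertex of $I_i$ has a neighbor in $O_i$, and each vertex of $O_i$ has a neighbor in $I_i$.
\item We have $s\leq\eta(G)$.
\end{enumerate}
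\end{lem}

\begin{proof}
Part (1) follows from \eqref{eqn_chain}, since $P_i\cap Q_i=\varnothing$. Part (2) holds because $I_i\subseteq P_i$ and $O_j\subseteq Q_{j-1}\subseteq Q_i$.

(3) The vertex $x$ lies in some $X_j$. If $j>i$, then $x\in Q_i$, so $x$ has no neighbor in $I_i$. If $j<i-1$, then $x\in P_{i-1}$, so $x$ has no neighbor in $O_i$.

(4) Let $x\in I_i$. Then $x\in P_i$, so $x\notin B$. Since $X_{i-1}$ is minimal, $x$ has a neighbor $y\in Q_{i-1}$. The vertex $y$ lies in some $X_j$, and $j\geq i$ by \eqref{eqn_chain}. Hence $y\in Q_i\cup X_i$. As $y$ is adjacent to $x\in P_i$, we get $y\in X_i$, and so $y\in O_i$. The second claim follows by symmetry.

(5) For each $i$, choose an edge between $I_i$ and $O_i$. By (2), these $s$ edges are distinct and clique-disjoint.
\end{proof}

\begin{lem}\label{lem_cliques}
Consider a covering chain of length $r=\eta(G)$.
\begin{enumerate}
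\item Each $C_i$ is a clique.
\item For every edge $\{x,y\}$ of $G$, some $C_i\cup\{x,y\}$ is a clique.
\end{enumerate}
\end{lem}

\begin{proof}
As just observed, any choice of one edge $e_i$ between $I_i$ and $O_i$, for each $i$, gives $r$ clique-disjoint edges.

(1) Suppose that $C_i$ contains two non-adjacent vertices. By Lemma \ref{lem_chain}(4), each lies on an edge between $I_i$ and $O_i$. Using both of these edges in place of $e_i$ gives $r+1$ clique-disjoint edges, which is impossible.

(2) Otherwise, each $C_i$ contains a vertex $u_i$ such that $\{u_i,x,y\}$ is not a clique. Choose $e_i$ to contain $u_i$. Then $e_1,\ldots,e_r,\{x,y\}$ are $r+1$ clique-disjoint edges, which is again impossible.
\end{proof}

\begin{lem}\label{lem_swap}
Suppose that two covering chains of length $r=\eta(G)$ differ exactly in position $i$, where $0<i<r$, and that $X_i\subseteq X_{i-1}\cup X_{i+1}$. Use primes for the second chain. Then
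\[
I_i'\subseteq I_{i+1}\qquad\text{and}\qquad O_{i+1}'\subseteq O_i.
\]
\end{lem}

\begin{proof}
The sets $X_j$ with $j\neq i$ cover $V$. Hence $X_i'\subseteq X_{i-1}\cup X_{i+1}$ as well, by Lemma \ref{lem_chain}(1). Put $I:=X_{i-1}\setminus X_{i+1}$ and $O:=X_{i+1}\setminus X_{i-1}$. Using Lemma \ref{lem_chain}(1) again, we get
\[
I=I_i\sqcup I_{i+1}=I_i'\sqcup I_{i+1}',\qquad O=O_i\sqcup O_{i+1}=O_i'\sqcup O_{i+1}'.
\]
By Lemmas \ref{lem_chain}(2) and \ref{lem_cliques}(1),
\[
N(x)\cap O=O_i\quad\text{for }x\in I_i,\qquad N(y)\cap I=I_{i+1}\quad\text{for }y\in O_{i+1},
\]
and likewise for the second chain.

Suppose that $I_i$ meets $I_i'$. The first identity gives $O_i=O_i'$, hence $O_{i+1}=O_{i+1}'$. The second identity then gives $I_{i+1}=I_{i+1}'$, hence $I_i=I_i'$. So $X_i=(X_{i-1}\setminus I_i)\cup O_i=X_i'$, a contradiction. Therefore $I_i'\subseteq I_{i+1}$. The other inclusion follows by symmetry.
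\end{proof}

\subsection{From Homology to a Network}

For the rest of this section, we assume the hypotheses of Theorem \ref{thm_find_network}.

\begin{prop}\label{prop_family}
We have $\eta(G)=r$, and there is a nonempty family $\mathcal{Z}$ of covering chains of length $r$ with the following property. If a chain in $\mathcal{Z}$ satisfies $X_i\subseteq X_{i-1}\cup X_{i+1}$ for some $0<i<r$, then another chain in $\mathcal{Z}$ differs from it exactly in position $i$.
\end{prop}

\begin{proof}
In $\K[y_v\mid v\in V]$, write $y_X:=\prod_{v\in X}y_v$, and let $L$ be the ideal generated by the monomials $y_X$ of the minimal separators. Then $\Gamma=\{U\mid y_{V\setminus U}\in L\}$. By \cite[Theorem 1.34]{MS}, the component of $\Tor_r(L,\K)$ in the multidegree of $y_V$ has the same dimension as $\Ht_{r-1}(\Gamma)$, so it is nonzero.

Label each chain of minimal separators by the least common multiple of its monomials. The chains whose labels divide a given monomial with support $Z$ are the chains of minimal separators contained in $Z$. By Lemma \ref{lem_order}(2), they form a cone, unless $Z$ contains no separator. By the criterion of Bayer, Peeva and Sturmfels \cite[Lemma 2.2]{BPS}, the labeled order complex therefore supports a free resolution of $L$.

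Tensor this resolution with $\K$ and take the multidegree of $y_V$. The resulting complex has the covering chains of length $s$ as a basis in homological degree $s$. The differential of a chain is the alternating sum of those of its subchains of length $s-1$ which still cover $V$. This complex has a nonzero cycle in degree $r$. Let $\mathcal{Z}$ be its support. Lemma \ref{lem_chain}(5) now gives $\eta(G)=r$.

Suppose that a chain in $\mathcal{Z}$ has $X_i\subseteq X_{i-1}\cup X_{i+1}$. Deleting $X_i$ leaves a covering chain, which must cancel in the differential of the cycle. So some other chain in $\mathcal{Z}$ is obtained by deleting $X_i$ and inserting a minimal separator $X'\neq X_i$. If $X'<X_{i-1}$ or $X'>X_{i+1}$, then $X_0,\ldots,X_r$ and $X'$ form a covering chain of length $r+1$, contradicting Lemma \ref{lem_chain}(5). Hence $X_{i-1}<X'<X_{i+1}$.
\end{proof}

\begin{defn}
A vertex $x$ is \textbf{pure} for a covering chain if $x\in C_l$ whenever $C_l\cup\{x\}$ is a clique.
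\end{defn}

By Lemma \ref{lem_chain}(3), a vertex $x$ is pure as soon as $C_l\cup\{x\}$ fails to be a clique for every $l$ with $x\in X_{l-1}\cap X_l$.

\begin{prop}\label{prop_pure}
For every chain in $\mathcal{Z}$ and every $1\leq q\leq r$, each of the sets $I_q$ and $O_q$ contains a pure vertex.
\end{prop}

\begin{proof}
By symmetry, it suffices to treat $I_q$. We induct on $q$, for all chains of $\mathcal{Z}$ at once. If $x\in I_q$ and $x\in X_{l-1}\cap X_l$, then $l\leq q-1$ by Lemma \ref{lem_chain}(1). In particular, every vertex of $I_1$ is pure. Let $q\geq2$.

\underline{Case 1.} Suppose that there is a vertex $x\in X_{q-1}\setminus(X_{q-2}\cup X_q)$. Then $x\in I_q$, and $x$ lies in only one member of the chain. Hence $x$ is pure.

\underline{Case 2.} Suppose that $X_{q-1}\subseteq X_{q-2}\cup X_q$. By Proposition \ref{prop_family}, a second chain in $\mathcal{Z}$ differs from the given one exactly in position $q-1$. By Lemma \ref{lem_swap}, we have $I_{q-1}'\subseteq I_q$ and $O_q'\subseteq O_{q-1}$. By induction, some $x\in I_{q-1}'$ is pure for the second chain. We check that it is pure for the first.

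For $l\leq q-2$, the sets $C_l$ and $C_l'$ coincide, so the required condition holds. For $l=q-1$, the set $C_{q-1}$ contains the nonempty set $O_q'$. By Lemma \ref{lem_chain}(2) for the second chain, $O_q'$ contains neither $x$ nor a neighbor of $x$. Thus $C_{q-1}\cup\{x\}$ is not a clique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_find_network}]
Fix a chain in $\mathcal{Z}$, and choose pure vertices $v_i\in I_i$ and $w_i\in O_i$ for $1\leq i\leq r$. Let $H$ be the subgraph induced on these vertices. The sets $C_i\cap V(H)$ are cliques by Lemma \ref{lem_cliques}(1).

If $\{x,y\}$ is an edge of $H$, then some $C_l\cup\{x,y\}$ is a clique by Lemma \ref{lem_cliques}(2). Since $x$ and $y$ are pure, both lie in $C_l$. This proves (N1). By Lemma \ref{lem_chain}(1), a vertex lies in at most one set $I_l$ and in at most one set $O_l$, which proves (N2). Finally, $v_i\notin X_j$ for $j\geq i$, and $w_i\notin X_j$ for $j<i$. Since $C_j\subseteq X_{j-1}\cup X_j$, this proves (N3).
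\end{proof}

\section{Combinatorial Characterization of $\rho_m(G)=(m-1)\eta(G)$}\label{sec_eta}

We can now answer Question \ref{ques_eta}. Graphs without edges satisfy the equality trivially, so we assume that $G$ has an edge.

\begin{thm}\label{thm_eta_2}
We have $\reg(S/J_G)=\eta(G)$ if and only if $G$ has an induced subgraph which is a network of order $\eta(G)$.
\end{thm}

\begin{proof}
$(\impliedby)$ This follows from Proposition \ref{prop_network_lower} and Theorem \ref{thm_known}(1).

$(\implies)$ Put $r:=\eta(G)$. By Proposition \ref{prop_formula}, there are an induced subgraph $H$ and a weight $\tau$ with $\Ht_{r-1}(\Delta_2(H,\tau))\neq0$. Let $\chi$ give distinct colors to the vertices of weight $1$ and leave the others uncolored. Then $\Delta_2(H,\tau)=\Gamma(H,\chi)$ and $\eta(H,\chi)\leq\eta(H)\leq r$. By Proposition \ref{prop_two_colors}, we have $\Ht_{r-1}(\Gamma(H,f\chi))\neq0$ for some merging $f$. Now apply Theorem \ref{thm_find_network} to $H$, with $A$ and $B$ the two color classes of $f\chi$.
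\end{proof}

\begin{thm}\label{thm_eta_m}
Let $m\geq3$. Then $\rho_m(G)=(m-1)\eta(G)$ if and only if $G$ has an induced subgraph which is a disjoint union of $\eta(G)$ copies of $K_m$.
\end{thm}

\begin{proof}
$(\impliedby)$ This follows from Example \ref{ex_cliques}, Proposition \ref{prop_formula} and Theorem \ref{thm_known}(1).

$(\implies)$ Put $r:=\eta(G)$, and let $H$ be a minimal induced subgraph with $\rho_m(H)=(m-1)r$. Suppose that $H$ has an internal vertex $v$. By minimality, $\rho_m(H\setminus v)<(m-1)r$. By Lemma \ref{lem_completion} and Theorem \ref{thm_known}(1), both $\rho_m(H_v)$ and $\rho_m(H_v\setminus v)+1$ are at most $(m-1)(r-1)+1$. This is less than $(m-1)r$, because $m\geq3$. We have contradicted Theorem \ref{thm_known}(3).

Hence $H$ is a disjoint union of complete graphs $K_{n_1},\ldots,K_{n_k}$, and
\[
(m-1)r=\sum_{i=1}^k(\min\{m,n_i\}-1)
\]
by Theorem \ref{thm_known}(2). Since $\eta(H)\leq r$, at most $r$ summands are nonzero. Therefore exactly $r$ of the $n_i$ are at least $m$.
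\end{proof}

For the Saeedi Madani--Kiani bound, the criterion can be stated directly in terms of the maximal cliques of $G$.

\begin{cor}\label{cor_cliques}
Let $G$ be a graph without isolated vertices, and put $r:=c(G)$. The following statements are equivalent:
\begin{enumerate}
\item $\reg(S/J_G)=c(G)$.
\item The maximal cliques of $G$ can be ordered as $D_1,\ldots,D_r$ so that each $D_i$ contains distinct vertices $v_i$ and $w_i$ with the following properties: each of them lies in at most two maximal cliques, $v_i\notin D_j$ for $j>i$, and $w_i\notin D_j$ for $j<i$.
\end{enumerate}
\end{cor}

\begin{proof}
Recall that $\rho_2(G)\leq\eta(G)\leq c(G)$.

$(2)\implies(1)$: The subgraph induced on the vertices $v_i$ and $w_i$ is a network of order $r$, so Proposition \ref{prop_network_lower} applies.

$(1)\implies(2)$: By Theorem \ref{thm_eta_2}, the graph $G$ has an induced network with cliques $C_1,\ldots,C_r$. If $C_i$ meets some $C_p$ with $p<i$, replace $v_i$ by a vertex of $C_i\cap C_p$, where $p<i$ is as large as possible. If $C_i$ meets some $C_q$ with $q>i$, replace $w_i$ by a vertex of $C_i\cap C_q$, where $q>i$ is as small as possible. By (N2), condition (N3) still holds.

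For $i<j$, the vertices $v_i$ and $w_j$ are distinct and non-adjacent, by (N1) and (N3). Hence maximal cliques $D_i\supseteq C_i$ of $G$ are pairwise distinct, and so they are all the maximal cliques. It remains to show that $v_i\in D_l$ implies $v_i\in C_l$; the argument for $w_i$ is symmetric.

Suppose that $v_i\in D_l\setminus C_l$. Then $v_i$ is adjacent to $v_l$ and to $w_l$. By (N1) and (N3), there are $p<l<q$ with $v_i,v_l\in C_p$ and $v_i,w_l\in C_q$. By (N2) and (N3), we have $q=i$. Thus $C_i$ meets $C_l$, where $p<l<i$. This contradicts the choice of $v_i$.
\end{proof}

\begin{rem}
The conditions in Theorems \ref{thm_n}, \ref{thm_eta_2} and \ref{thm_eta_m} and in Corollary \ref{cor_cliques} involve only the graph and the integer $m$. Hence whether any of these bounds is attained does not depend on the field $\K$.
\end{rem}

\end{document}
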